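\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[Global pathwise solutions to SEEs]{Global pathwise solutions to stochastic evolution equations with non-smoothing coefficients and Hurst parameters $H\in(1/4,1/2]$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stochastic PDEs, fractional Brownian motion, pathwise solutions, random dynamical systems}

\begin{document}

\begin{abstract}
We study parabolic evolution equations in a Banach space $V$, driven by a trace-class fractional Brownian motion with Hurst parameter $H\in(1/4,1/2]$. For a bounded and sufficiently differentiable diffusion coefficient we prove that there is a unique global pathwise solution, and that it generates a $C^1$ random dynamical system. The coefficient need neither improve spatial regularity nor act on any space other than $V$. It may even lose a power $\sigma$ of the generator, with $\sigma<H-1/4$ if $H<1/2$ and $\sigma<1/2$ if $H=1/2$. For $H=1/2$ we obtain the It\^o solution, and the bound on $\sigma$ is optimal. For $H<1/2$ we obtain the limit of Wong--Zakai approximations with one explicit counterterm, and we find the critical amount of smoothing above which no counterterm is needed.
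\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the stochastic evolution equation (SEE)
\begin{equation}\label{see}
du=(Au+F(u))\,dt+G(u)\,d\omega,\qquad u(0)=u_0,
\end{equation}
in a separable Banach space $V$. Here $A$ generates an analytic semigroup $S$ with fractional power spaces $V_\kappa$, and $\omega$ is a trace-class fractional Brownian motion with Hurst parameter $H\in(1/4,1/2]$. The equation is read in the mild form
\begin{equation}\label{mild}
u(t)=S(t)u_0+\int_0^tS(t-r)\big(F(u(r))\,dr+G(u(r))\,d\omega(r)\big).
\end{equation}
We look for solutions that are defined for all $u_0$ outside a single null set, as a random dynamical system requires. It\^o's theory does not provide them for $H=1/2$, because Kolmogorov's continuity criterion is not available for the infinite-dimensional parameter $u_0$. Flows for linear $G$ are studied in \cite{Fl,MZZ,GP}.

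Pathwise theories for nonlinear $G$ go back to Gubinelli and Tindel \cite{GT} and have developed along two lines. In the first, $G$ is smoothing. Garrido-Atienza, Lu and Schmalfu{\ss} \cite{GLS1} obtained a unique local solution for $H\in(1/3,1/2]$ and $G\in C^3(V;L_2(V,\hat V))$. They assume that the embedding $\hat V\subset V$ is Hilbert--Schmidt and that approximations of an area $\omega\otimes_S\omega$ converge. Global solutions followed in \cite{GLS2} under further conditions. Hesse and Neam\c{t}u \cite{HN1,HN2} proved global existence and the cocycle property, for the same $H$, when $G$ is of class $C^3_b$ with values in $V_\kappa$, $\kappa>(1-H)/2$.

In the second line the noise is finite-dimensional and $G$ has to be smooth on a whole range of spaces $V_{-\kappa}$ larger than $V$. See \cite{GH,GHN,HN3} for $H>1/3$. For $H>1/4$, linear $G$ is treated in \cite{BG}, and \cite{VF} constructs solutions up to an explosion time. Outside the abstract setting, Esquivel and Weber \cite{EW} have recently obtained a flow for the Allen--Cahn equation with multiplicative space-time white noise, which is not trace class.

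Here we remove both kinds of assumption. We only ask that $G$ be bounded and sufficiently differentiable as a map on $V$ with values in $V_{-\sigma}$, where
\[
0\le\sigma<1/2\ \text{ if }H=1/2,\qquad 0\le\sigma<H-1/4\ \text{ if }1/4<H<1/2 .
\]
Theorem \ref{main} then gives a unique global solution and a $C^1$ random dynamical system. For $H=1/2$ this is a version of the It\^o solution, and the statement is false for $\sigma=1/2$. To our knowledge the result is new already for $\sigma=0$ and one scalar Brownian motion. For $\sigma=0$ and $H>1/3$ three derivatives of $G$ suffice. The local version, Corollary \ref{local}, therefore covers all coefficients of \cite{GLS1}, without the space $\hat V$ and without a hypothesis on the area.

For $H<1/2$ our integral is a renormalised one. This cannot be avoided: plain Wong--Zakai approximations converge if $G$ takes values in $V_\kappa$ with $\kappa>1-2H$, but they may diverge for every $\kappa<1-2H$. We do not claim that the bound $H-1/4$ is optimal; under the stronger structure of \cite{GHN} every $\sigma<H$ is allowed. We also approximate $\omega$ by moving averages, and do not study the piecewise linear approximations of \cite{GLS1}.

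Our main tool is to write the semigroup, and the coefficients along its orbits, as superpositions of indicator functions. All randomness is then carried by a field with finitely many real parameters, independent of $V$, $A$, $F$ and $G$, to which Kolmogorov's criterion does apply. Global existence comes from a seminorm in which the contributions of successive time steps add up only logarithmically. Several other ingredients are borrowed. Tree expansions of mild solutions appear in \cite{GT,JK}, superpositions of exponential kernels in \cite{DT}, iterated integrals with fixed delays in \cite{NNT,TT}, and a similar counterterm in \cite{HP}. The notion of solution and the passage from an approximate flow to a flow follow Davie \cite{Da}; see also \cite{Ba,BL}.

Section \ref{s2} fixes the setting. Section \ref{s3} constructs the iterated integrals. In Section \ref{s4} we define solutions and prove the main theorem. Section \ref{s5} contains examples and the two counterexamples. Two technical proofs are postponed to the Appendix.

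\section{Preliminaries}\label{s2}

Let $(V,|\cdot|)$ be a separable Banach space and let $A$ generate an analytic $C_0$-semigroup $S$. Fix $c_S>0$ above the growth bound of $S$, and let $V_\kappa$, $\kappa\in\RR$, be the fractional power spaces of $c_S-A$. After passing to the equivalent norm $\sup_te^{-c_St}|S(t)x|$ we have, for $\sigma\ge0$, $\kappa\le1$ and bounded $t>0$,
\begin{equation}\label{sg}
\|S(t)\|_{L(V)}\le e^{c_St},\quad \|S(t)\|_{L(V_{-\sigma},V)}\le ct^{-\sigma},\quad \|AS(t)\|_{L(V_\kappa,V)}\le ct^{\kappa-1},
\end{equation}
see \cite[Section 2.6]{Pa}. The letter $c$ denotes deterministic constants, which may depend on the data and on a time horizon $T$.

Let $q_i\ge0$ with $\sum_iq_i<\infty$, and let $\beta_i$ be independent two-sided fractional Brownian motions with Hurst parameter $H$. Let $\PP$ be the law of $\omega=(\sqrt{q_i}\beta_i)_{i\in\NN}$ on the space $\Omega$ of continuous paths $\RR\to\ell_2$ vanishing at $0$. It is invariant under the shifts $\theta_r\omega=\omega(r+\cdot)-\omega(r)$. We write $Q=\sum_iq_ie_i\otimes e_i$, and $\fF_t$ for the completed $\sigma$-algebra of the increments up to time $t$. Identities between $V$-valued It\^o integrals are understood after applying an arbitrary element of $V^*$. If $V$ is a Hilbert space, they hold in the usual sense of \cite{DZ}.

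For a Banach space $E$, an element $g$ of the space $\ell_2(E)$ of square summable sequences acts on $\ell_2$ by $gw=\sum_ig_iw_i$. If $E$ is a Hilbert space, these are exactly the Hilbert--Schmidt operators. By $C^k_b$ we mean $k$ times continuously Fr\'echet differentiable maps that are bounded together with these derivatives. Our standing hypotheses {\bf(H)} are the following.

\smallskip
{\bf(H1)} $H\in(1/4,1/2]$ and $0\le\sigma<\sigma_H$, where $\sigma_{1/2}=1/2$ and $\sigma_H=H-1/4$ for $H<1/2$. We put $N=\lfloor 1/(H-\sigma)\rfloor$.

\smallskip
{\bf(H2)} $F\in C^N_b(V;V_{-\sigma})$ and $G=(G_i)_{i\in\NN}\in C_b^{N+1}(V;\ell_2(V_{-\sigma}))$.

\smallskip
Note that $N\ge2$, and that $N\le3$ if $H<1/2$. We fix $\gamma<H-\sigma$ and $\mu$ with
\[
1<\mu<(N+1)\gamma ,\qquad\text{so that}\qquad \gamma<\mu-\gamma<N\gamma .
\]
A small number $\delta>0$ will be chosen in Lemma \ref{field}. For $0\le h\le1$ define the seminorm
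\[
p_h(x)=\int_0^hr^\delta|AS(r)x|\,dr .
\]
By \eqref{sg} and the monotonicity of $r^\delta$, for $0\le t\le T$ and $0\le r\le h$,
\begin{equation}\label{ph}
p_h(S(t)x)\le ch^\delta\frac{h}{h+t}|x|,\qquad p_r(x)+p_{h-r}(S(r)x)\le p_h(x).
\end{equation}

Let $\nu_h$ be Lebesgue measure on $(0,h)$ plus a unit mass at $h$. For $f\in C^1((0,h];E)$ put $f^\sharp(b)=-f'(b)$ if $b<h$, and $f^\sharp(h)=f(h)$. Then
\begin{equation}\label{super}
f(y)=\int\one_{\{y\le b\}}f^\sharp(b)\,\nu_h(db),\qquad 0<y\le h .
\end{equation}
Let $\cC_h(E)$ be the space of those $f$ for which $\|f\|_h=\int b^\delta|f^\sharp(b)|\,\nu_h(db)$ is finite.

\begin{lemma}\label{coef}
Let $g\in C_b^{k+1}(V;E)$ and $\hat g(x)=g(S(\cdot)x)$. Then $\hat g\in C^k(V;\cC_h(E))$, and for $j\le k$ and $h\le1$
\[
\|D^j\hat g(x)\|\le c(1+p_h(x)),\qquad \|D^j\hat g(x)-D^j\hat g(y)\|\le c(|x-y|+p_h(x)),
\]
with $c$ proportional to the norm of $g$.
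\end{lemma}

\begin{proof}
For unit vectors $w_1,\dots,w_j$ let $f_x(b)=D^jg(S(b)x)(S(b)w_1,\dots,S(b)w_j)$. Then $|f_x|\le c$ and $|f_x-f_y|\le c|x-y|$. The derivative $f'_x$ has one term containing $D^{j+1}g$ and $AS(b)x$, and $j$ terms containing $D^jg$ and some $AS(b)w_i$. Hence
\[
|f_x'(b)|\le c(|AS(b)x|+b^{-1}),\qquad |f_x'(b)-f_y'(b)|\le c(|AS(b)x|+b^{-1}|x-y|).
\]
Integration against $b^\delta db$ gives the estimates. Continuous differentiability follows by dominated convergence, with majorant $c(1+|x|)b^{\delta-1}$.
\end{proof}

\section{Iterated integrals with delays}\label{s3}

For $\eps>0$ let $\dot\omega_\eps(r)=(\omega(r+\eps)-\omega(r))/\eps$. Its covariance at lag $y$ is $\rho_\eps(y)Q$, where
\[
\rho_\eps(y)=\frac{|y+\eps|^{2H}+|y-\eps|^{2H}-2|y|^{2H}}{2\eps^2}.
\]
Put $P_\eps(a)=\int_0^a\rho_\eps(y)\,dy$. For $H<1/2$, elementary calculus gives, uniformly in $\eps>0$,
\begin{equation}\label{rho}
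|\rho_\eps(y)|\le c|y|^{2H-2},\qquad \int_\RR\rho_\eps(y)\,dy=0,\qquad |P_\eps(a)|\le ca^{2H-1}.
\end{equation}
Moreover $\rho_\eps$ converges pointwise on $\RR\setminus\{0\}$ as $\eps\to0$, and $P_\eps(a)\to Ha^{2H-1}$.

We use planar rooted trees $\tau$ with two kinds of vertices: noise vertices of weight $1$ and drift vertices of weight $2$. The total weight $|\tau|$ is always at most $N$. The root is $o$, the parent of $v$ is $v^-$, and $v$ has $d_v$ children. Consider parameters $z=(s,t,(a_v)_v,(b_v)_v)$ with $0\le t-s\le1$, $a_v\ge0$ and $0\le b_v\le1$. With the convention $r_{o^-}=t$, set
\[
\chi_z(r)=\prod_{v}\one_{\{0<r_v-s\le b_v\}}\one_{\{0<r_{v^-}-r_v\le a_v\}} .
\]
Let $\xi_v=\dot\omega_\eps$ at noise vertices and $\xi_v=1$ at drift vertices. The integral
\begin{equation}\label{raw}
\int\chi_z(r)\bigotimes_v\xi_v(r_v)\,dr
\end{equation}
takes values in a Hilbert tensor power of $\ell_2$. We define $Z^\tau_\eps(z)$ by modifying it as follows.
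\begin{itemize}
\item If $H=1/2$, each condition $0<r_{v^-}-r_v$ is replaced by $\eps<r_{v^-}-r_v$.
\item If $H<1/2$, one term is subtracted for each edge $\{v,v^-\}$ joining two noise vertices. It is obtained from \eqref{raw} by replacing
\[
\one_{\{0<r_{v^-}-r_v\le a_v\}}\,\dot\omega_\eps(r_v)\otimes\dot\omega_\eps(r_{v^-})\quad\text{by}\quad P_\eps(a_v)Q,
\]
setting $r_v=r_{v^-}$ in the other factors, and omitting the integration in $r_v$.
\end{itemize}

\begin{lemma}\label{moments}
Let $2\le p<\infty$. Uniformly in $\eps>0$, $z$ and $z'$,
\[
\|Z^\tau_\eps(z)\|_{L^p(\Omega)}\le c\prod_v(a_v\wedge1)^{\sigma_H},\qquad \|Z^\tau_\eps(z)-Z^\tau_\eps(z')\|_{L^p(\Omega)}\le c|z-z'|^{\sigma_H}.
\]
As $\eps\to0$, $Z_\eps^\tau(z)$ converges in $L^p(\Omega)$ to a limit $Z^\tau(z)$.
\end{lemma}

We prove this in the Appendix. From now on $a_v\le1$. Define
\[
\varpi(z)=(t-s)^{|\tau|\gamma}\prod_va_v^{\sigma+\delta}b_v^\delta,\qquad \|Z\|_T=\max_\tau\ \sup_{|s|\le T,\ \varpi(z)>0}\frac{\|Z^\tau(z)\|}{\varpi(z)} .
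\]

\begin{lemma}\label{field}
If $\delta>0$ is small enough, $Z$ has a continuous version such that, for all $T$, $\|Z\|_T$ has all moments and $\|Z_\eps-Z\|_T\to0$ in probability. There is a shift-invariant Borel set $\Omega_0$ of full measure on which all $\|Z\|_T$ are finite and
\begin{equation}\label{shift}
Z^\tau(s+r,t+r,a,b)(\omega)=Z^\tau(s,t,a,b)(\theta_r\omega).
\end{equation}
\end{lemma}

\begin{proof}
Let $h=t-s$, and let $\tau$ have $k$ noise vertices and $l$ drift vertices. The variable $Z^\tau_\eps(z)$ depends on $b_v$ only through $b_v\wedge h$. By self-similarity it has the law of $h^{kH+l}Z^\tau_{\eps/h}(0,1,a/h,(b/h)\wedge1)$. Choose $\sigma'\in(\sigma,\sigma_H)$ with $\gamma<H-\sigma'$. Since $1-\sigma'\ge2(H-\sigma')$, Lemma \ref{moments} gives
\[
\|Z^\tau_\eps(z)\|_{L^p}\le ch^{|\tau|(H-\sigma')}\prod_va_v^{\sigma'} .
\]
Let $m(z)$ be the smallest of the numbers $h,a_v,b_v$. As $Z^\tau_\eps$ vanishes where $m=0$, we also have $\|Z^\tau_\eps(z)\|_{L^p}\le cm(z)^{\sigma_H}$. Take the geometric mean of these bounds with weights $1-\eta$ and $\eta$, where $\eta>0$ is so small that $(1-\eta)\sigma'\ge\sigma$ and $(1-\eta)(H-\sigma')\ge\gamma$. With $\delta=\eta\sigma_H/(2N+1)$, the field $Y_\eps=Z^\tau_\eps/\varpi$, extended by zero to $\{m=0\}$, satisfies $\|Y_\eps(z)\|_{L^p}\le cm(z)^\delta$.

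Suppose $m=m(z)\ge m(z')$ and $d=|z-z'|\le1$. Then $\|Y_\eps(z)-Y_\eps(z')\|_{L^p}$ is at most $cm^\delta$. If $d\le m/2$, it is also at most $cm^{-n}d^{\sigma_H}$ for a fixed $n\ge1$. We use the first bound if $m\le2d^{\sigma_H/(2n)}$ and the second otherwise. Thus $Y_\eps$ is H\"older continuous in $L^p$, uniformly in $\eps$, with an exponent independent of $p$. Kolmogorov's criterion bounds all moments of a H\"older norm of $Y_\eps$ on $\{|s|\le T\}$, uniformly in $\eps$. Together with convergence at each $z$, this gives convergence of $Y_\eps$ in the supremum norm, in every $L^p(\Omega)$.

Choose $\eps_j\to0$ along which the convergence is almost sure for all $T\in\NN$. Let $\Omega_0$ be the set where $(Z_{\eps_j})$ is bounded and Cauchy in every norm $\|\cdot\|_T$, and define $Z$ there as the limit. Each $Z_\eps$ satisfies \eqref{shift} for all $\omega$, so $\Omega_0$ is invariant and \eqref{shift} holds on it.
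\end{proof}

We now insert the operators. Let $E_v=\ell_2(V_{-\sigma})$ at noise vertices and $E_v=V_{-\sigma}$ at drift vertices. Given $S_v\in L(V_{-\sigma},V)$ and $d_v$-linear maps $B_v\in L^{d_v}(V;E_v)$, define recursively
\[
\eE^\tau=S_oB_o(\eE^{\tau_1},\dots,\eE^{\tau_d}),
\]
where $\tau_1,\dots,\tau_d$ are the subtrees rooted at the children of $o$. This is a family of vectors in $V$, with one index for each noise vertex. By induction, its norm in $\ell_2(V)$ is at most $\prod_v\|S_v\|\|B_v\|$. It can therefore be paired with $Z^\tau$ by summing over the indices. For $h=t-s$ and $f_v\in\cC_h(L^{d_v}(V;E_v))$ set
\begin{equation}\label{J}
J^\tau_{s,t}(f)=\int\eE^\tau\big((S^\sharp(a_v),f_v^\sharp(b_v))_v\big)\cdot Z^\tau(s,t,a,b)\prod_v\nu_1(da_v)\nu_h(db_v),
\end{equation}
where $S^\sharp$ refers to the interval $(0,1]$. By \eqref{super}, this is the iterated integral with kernels $S(r_{v^-}-r_v)$ and coefficients $f_v(r_v-s)$. Since $\|S^\sharp(a)\|_{L(V_{-\sigma},V)}\le ca^{-1-\sigma}$,
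\begin{equation}\label{Jbound}
|J^\tau_{s,t}(f)|\le c\|Z\|_T\,h^{|\tau|\gamma}\prod_v\|f_v\|_h,\qquad |s|\le T .
\end{equation}
If the $f_v$ are defined on $(0,1]$, we may use $\nu_1$ in place of $\nu_h$, because $Z^\tau$ is constant in $b_v\ge h$.

Let $f_v^x=D^{d_v}G(S(\cdot)x)/d_v!$ at noise vertices and $f^x_v=D^{d_v}F(S(\cdot)x)/d_v!$ at drift vertices. We put
\[
X^0_{s,t}(x)=S(t-s)x,\qquad X^n_{s,t}(x)=\sum_{|\tau|=n}J^\tau_{s,t}(f^x),\quad 1\le n\le N .
\]
The same formulas with $Z_\eps$ in place of $Z$ define $X^{n,\eps}$.

\begin{lemma}\label{Xest}
Let $\omega\in\Omega_0$, $1\le n\le N$ and $0\le k\le N+1-n$. Then $D^kX^n_{s,t}(x)$ exists and is continuous in $(s,t,x)$. If $|s|\le T$, $h=t-s$ and $p_h(x),p_h(y)<2$, then
\begin{align}
\|D^kX^n_{s,t}(x)\|&\le c\|Z\|_Th^{n\gamma},\label{X1}\\
\|D^kX^n_{s,t}(x)-D^kX^n_{s,t}(y)\|&\le c\|Z\|_Th^{n\gamma}(|x-y|+p_h(x)).\label{X2}
\end{align}
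Uniformly for $|s|\le T$ and bounded $x$, these derivatives depend continuously on $Z$ in the norm $\|\cdot\|_T$ and on $F\in C^N_b$.
\end{lemma}

\begin{proof}
In a tree of weight $n$, a noise vertex has at most $n-1$ children and a drift vertex at most $n-2$. By {\bf(H2)}, Lemma \ref{coef} therefore applies to each map $x\mapsto f_v^x$ with $N+1-n$ derivatives. Now use Leibniz' rule and the multilinear bound \eqref{Jbound}. Continuity in $(s,t)$ follows by dominated convergence from \eqref{J}, written with $\nu_1$.
\end{proof}

\section{Pathwise solutions of stochastic evolution equations}\label{s4}

We first explain the meaning of the maps $X^n$ for a regular noise. This will suggest the definition of a solution.

\subsection{Equation \eqref{see} driven by smooth paths}
Let $\omega$ be of class $C^1$, and replace $(F,G)$ by $(\lambda^2F,\lambda G)$ with $\lambda\in\RR$. The mild solution $U_{s,t}(x,\lambda)$ starting from $x$ at time $s$ is global, and it is $C^N$ in $(x,\lambda)$ by the implicit function theorem. Write $\langle\cdot\rangle_n$ for the $n$-th Taylor coefficient at $\lambda=0$, with $\langle\cdot\rangle_{-1}=0$. In this paragraph let $X^n=\langle U\rangle_n$. With the notation
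\[
X_{s,t}(x,\lambda)=\sum_{n=0}^N\lambda^nX^n_{s,t}(x),
\]
these coefficients are determined by $X^0_{s,t}=S(t-s)$ and the recursion
\begin{equation}\label{rec}
X^n_{s,t}(x)=\int_s^tS(t-r)\Big(\langle G(X_{s,r}(x,\lambda))\rangle_{n-1}d\omega(r)+\langle F(X_{s,r}(x,\lambda))\rangle_{n-2}\,dr\Big).
\end{equation}
Expanding the flow property of $U$ in $\lambda$ gives the Chen equality
\begin{equation}\label{chen}
X^n_{s,t}(x)=\sum_{m=0}^n\big\langle X^m_{r,t}(X_{s,r}(x,\lambda))\big\rangle_{n-m},\qquad s\le r\le t\le s+1,\quad n\le N .
\end{equation}
The maps constructed in Section \ref{s3} have the same properties. To state them for $H<1/2$, we introduce
\begin{equation}\label{counter}
\Gamma_\eps=\int_0^1\rho_\eps(y)S(y)\,dy=\int P_\eps(a)S^\sharp(a)\,\nu_1(da),\quad \tilde F_\eps(u)=\sum_iq_iDG_i(u)\Gamma_\eps G_i(u),
\end{equation}
and the renormalised equation
\begin{equation}\label{wz}
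u_\eps'=Au_\eps+F(u_\eps)-\tilde F_\eps(u_\eps)+G(u_\eps)\dot\omega_\eps,\qquad u_\eps(0)=u_0 .
\end{equation}

\begin{lemma}\label{alg}
(i) If $H<1/2$, the maps $X^{n,\eps}$ satisfy \eqref{rec} with noise $\dot\omega_\eps\,dr$ and drift $F-\tilde F_\eps$. In particular they satisfy \eqref{chen}.

(ii) If $H=1/2$, the maps $X^n$ satisfy \eqref{rec} almost surely, in the It\^o sense, for every $\fF_s$-measurable $x$.

(iii) In both cases there is a shift-invariant Borel set $\Omega_1\subset\Omega_0$ of full measure on which the $X^n$ satisfy \eqref{chen} for all $s,r,t,x$.
\end{lemma}

The proof is given in the Appendix.

\subsection{Equation \eqref{see} driven by fractional Brownian paths}
Fix $\omega\in\Omega_1$ and put $\Psi_{s,t}=\sum_{n=0}^NX^n_{s,t}$.

\begin{definition}\label{def}
A function $u\in C([0,T];V)$ with $u(0)=u_0$ is a pathwise mild solution of \eqref{see} if $|u(t)-\Psi_{s,t}(u(s))|=o(t-s)$, uniformly as $t-s\downarrow0$.
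\end{definition}

Telescoping along partitions $\pi=\{t_i\}$ of $[0,t]$ shows that a solution satisfies
\begin{equation}\label{riemann}
u(t)=S(t)u_0+\lim_{|\pi|\to0}\sum_iS(t-t_{i+1})\sum_{n=1}^NX^n_{t_i,t_{i+1}}(u(t_i)).
\end{equation}
This is the pathwise meaning of \eqref{mild}.

Below, all times lie in $[0,T]$, and $C$ denotes constants of the form $c(1+\|Z\|_T)^c$. We take $h\le h_0<1$, where $h_0$ is determined by finitely many conditions of the form $Ch_0^\eta\le1$ with $\eta>0$. Hence $1/h_0$ is itself a constant of type $C$. Let
\[
B_h=\{x\in V:\ p_h(x)<2-h^{\gamma/2}\}.
\]
If $x\in B_h$, $0\le r\le h$ and $|y-S(r)x|\le Ch^\gamma$, then \eqref{ph} gives
\begin{equation}\label{near}
p_r(x)+p_{h-r}(y)\le p_h(x)+Ch^{\gamma+\delta}<2-(h/2)^{\gamma/2}.
\end{equation}
This justifies the applications of Lemma \ref{Xest} in the next two proofs.

\begin{lemma}\label{defect}
Let $s\le r\le t\le s+h$, $x\in B_h$ and $\Delta=\Psi_{r,t}\circ\Psi_{s,r}-\Psi_{s,t}$. Then
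\[
|\Delta(x)|\le Ch^{(N+1)\gamma},\qquad \|D\Delta(x)\|\le Ch^{N\gamma}(h^\gamma+p_h(x)).
\]
\end{lemma}

\begin{proof}
Let $y_k=X^k_{s,r}(x)$ and $w=\sum_{k\ge1}y_k$. By \eqref{X1}, $|y_k|+\|Dy_k\|\le Ch^{k\gamma}$ for $k\ge1$. Expand $X^m_{r,t}(y_0+w)$ at $y_0$ to order $N-m$. The remainder vanishes for $m=0$, and for $m\ge1$ it is at most $Ch^{m\gamma}|w|^{N+1-m}\le Ch^{(N+1)\gamma}$. The Taylor polynomial consists of the terms $D^jX^m_{r,t}(y_0)(y_{k_1},\dots,y_{k_j})/j!$, to which we give the weight $m+k_1+\dots+k_j$. By \eqref{chen}, the terms of weight at most $N$ add up to $\Psi_{s,t}(x)$. Each other term is at most $Ch^{(N+1)\gamma}$.

For the derivative, expand the first factor of $DX^m_{r,t}(y_0+w)(Dy_0+Dw)$ to order $N-m$. By \eqref{X2} and $p_{t-r}(y_0)\le p_h(x)$, the remainder is at most
\[
Ch^{m\gamma}|w|^{N-m}(|w|+p_h(x)).
\]
Give $Dy_k$ the weight $k$. By the derivative of \eqref{chen} in $x$, the terms of weight at most $N$ add up to $D\Psi_{s,t}(x)$. The others are again at most $Ch^{(N+1)\gamma}$.
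\end{proof}

For a partition $\pi=\{s=t_0<\dots<t_k=t\}$ let $\Psi^\pi=\Psi_{t_{k-1},t_k}\circ\dots\circ\Psi_{t_0,t_1}$, and put
\[
e_0(\pi,x)=|\Psi^\pi(x)-\Psi_{s,t}(x)|,\qquad e_1(\pi,x)=e_0(\pi,x)+\|D\Psi^\pi(x)-D\Psi_{s,t}(x)\| .
\]

\begin{lemma}\label{sew}
If $h=t-s\le h_0$ and $x\in B_h$, then for every partition $\pi$ of $[s,t]$
\[
e_j(\pi,x)\le h^\mu+jh^{\mu-\gamma}p_h(x),\qquad j=0,1 .
\]
In particular, $|\Psi^\pi(x)-S(h)x|\le Ch^\gamma$ and $\|D\Psi^\pi(x)\|\le2$.
\end{lemma}

\begin{proof}
Let $\pi_1$ and $\pi_2$ be partitions of $[s,r]$ and $[r,r']$, with $r'\le t$. Assume $e_1(\pi_1,x)\le h^\gamma$, and set $y=\Psi^{\pi_1}(x)$, $\bar y=\Psi_{s,r}(x)$. We claim that
\begin{equation}\label{glue}
e_j(\pi_1\cup\pi_2,x)\le(1+Ch^\gamma)\big(e_j(\pi_1,x)+e_j(\pi_2,y)\big)+Ch^{N\gamma}(h^\gamma+jp_h(x)).
\end{equation}
By \eqref{sg}, \eqref{X1} and \eqref{near}, we have $\|D\Psi_{r,r'}\|\le1+Ch^\gamma$ on the segment $[y,\bar y]$. With Lemma \ref{defect} this proves the case $j=0$. For $j=1$, write $D\Psi^{\pi_1\cup\pi_2}(x)-D\Psi_{s,r'}(x)$ as
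\begin{align*}
&(D\Psi^{\pi_2}-D\Psi_{r,r'})(y)\,D\Psi^{\pi_1}(x)+D\Psi_{r,r'}(y)\,(D\Psi^{\pi_1}-D\Psi_{s,r})(x)\\
&\quad+(D\Psi_{r,r'}(y)-D\Psi_{r,r'}(\bar y))\,D\Psi_{s,r}(x)+D(\Psi_{r,r'}\circ\Psi_{s,r}-\Psi_{s,r'})(x).
\end{align*}
Here $\|D\Psi^{\pi_1}(x)\|\le1+Ch^\gamma$. Using \eqref{X1} with $k=2$ for $n<N$, and \eqref{X2} for $n=N$,
\[
\|D\Psi_{r,r'}(y)-D\Psi_{r,r'}(\bar y)\|\le Ch^\gamma e_0(\pi_1,x)+Ch^{N\gamma}(h^\gamma+p_h(x)).
\]
Lemma \ref{defect} bounds the last term, and \eqref{glue} follows.

We now argue by induction on the number of intervals of $\pi$. If there is at most one, the errors vanish. Otherwise take consecutive points $r\le(s+t)/2<r'$ of $\pi$. They split $\pi$ into $\pi_1$, $\pi_2=\{r,r'\}$ and $\pi_3$, where $\pi_1$ and $\pi_3$ cover lengths $h_1,h_3\le h/2$. The induction hypothesis and \eqref{glue} show that $e_1(\pi_1,x)$ and $e_1(\pi_1\cup\pi_2,x)$ are at most $Ch^{\mu-\gamma}\le h^\gamma$. By \eqref{near}, the point $y=\Psi^{\pi_1\cup\pi_2}(x)$ lies in $B_{h_3}$, and
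\[
p_{h_1}(x)+p_{h_3}(y)\le p_h(x)+Ch^{\gamma+\delta}.
\]
The induction hypothesis for $\pi_3$ and a second use of \eqref{glue} give
\begin{align*}
e_j(\pi,x)\le{}&(1+Ch^\gamma)\Big(2(h/2)^\mu+j(h/2)^{\mu-\gamma}\big(p_h(x)+Ch^{\gamma+\delta}\big)\Big)\\
&+Ch^{N\gamma}(h^\gamma+jp_h(x)).
\end{align*}
The constants do not depend on $\pi$. Since $1<\mu<(N+1)\gamma$, the induction closes for small $h_0$.
\end{proof}

The following estimate excludes blow-up.

\begin{lemma}\label{global}
For $R\ge1$ there is a $K$, depending on $\omega$ only through a bound on $\|Z\|_T$, such that
\[
|\Psi^\pi(x)|\le(CR)^c,\qquad \|D\Psi^\pi(x)\|\le K
\]
whenever $|x|\le R$ and $\pi$ is a partition of some $[s,t]\subset[0,T]$ with $|\pi|\le1/K$.
\end{lemma}

\begin{proof}
Let $h\le h_0$ and $|\pi|\le h/2$. Group the intervals of $\pi$ into blocks $[s_k,s_{k+1}]$ with lengths in $[h/2,h]$, where the last block may be shorter. Let $x_k=\Psi^{\pi\cap[s,s_k]}(x)$ and $w_k=x_{k+1}-S(s_{k+1}-s_k)x_k$. If $p_h(x_j)\le1$ for all $j<k$, then $|w_j|\le Ch^\gamma$ for these $j$ by Lemma \ref{sew}. Since
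\[
x_k=S(s_k-s)x+\sum_{j<k}S(s_k-s_{j+1})w_j ,
\]
the first inequality of \eqref{ph} gives, at the left endpoint $s_k$ of a block,
\begin{equation}\label{log}
p_h(x_k)\le h^\delta\Big(\frac{cR}{k+1}+Ch^\gamma\log(k+1)\Big).
\end{equation}
As $k\le2T/h$, the right side is at most $1$ if $h\le(CR)^{-c}$. By induction, \eqref{log} then holds for all blocks. Taking $h=(CR)^{-c}$ we obtain $|\Psi^\pi(x)|\le cR+Ch^{\gamma-1}$ and $\|D\Psi^\pi(x)\|\le2^{1+2T/h}$.
\end{proof}

From now on $K$ denotes any constant with the dependence stated in Lemma \ref{global}.

\begin{lemma}\label{flow}
The limit $\Phi_{s,t}=\lim_{|\pi|\to0}\Psi^\pi$ exists and satisfies $\Phi_{r,t}\circ\Phi_{s,r}=\Phi_{s,t}$. It is continuous in $(s,t,x)$ and $C^1$ in $x$. For $|x|\le R$ and $|\pi|\le1/K$,
\begin{equation}\label{rate}
|\Phi_{s,t}(x)-\Psi^\pi(x)|\le K(t-s)|\pi|^{\mu-1},\qquad \|D\Phi_{s,t}(x)\|\le K .
\end{equation}
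\end{lemma}

\begin{proof}
Let $\pi'$ refine $\pi=\{t_i\}$, let $I_i=[t_i,t_{i+1}]$, and put $x_i=\Psi^{\pi'\cap[s,t_i]}(x)$. Then
\[
\Psi^{\pi'}(x)-\Psi^\pi(x)=\sum_i\Big(\Psi^{\pi\cap[t_{i+1},t]}\big(\Psi^{\pi'\cap I_i}(x_i)\big)-\Psi^{\pi\cap[t_{i+1},t]}\big(\Psi_{t_i,t_{i+1}}(x_i)\big)\Big).
\]
The $x_i$ are bounded by Lemma \ref{global}, so $x_i\in B_{|I_i|}$ when $|\pi|$ is small. By Lemmas \ref{sew} and \ref{global}, the $i$-th term is at most $K|I_i|^\mu$. This proves convergence and the first part of \eqref{rate}. The flow property follows from partitions containing $r$. Continuity follows from equidistant partitions and Lemma \ref{Xest}.

For differentiability, let $\pi\subset\pi'$ be dyadic partitions of $[s,t]$ and $h=|\pi|$. Apply \eqref{log} with the $I_i$ as blocks. This gives $\sum_ip_h(x_i)\le Kh^{\gamma-1}$, so by Lemma \ref{sew}
\[
\sum_i\|D\Psi^{\pi'\cap I_i}(x_i)-D\Psi_{t_i,t_{i+1}}(x_i)\|\le Kh^{\mu-1}.
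\]
Products of consecutive operators $D\Psi^{\pi'\cap I_i}(x_i)$ are bounded by $K$, by Lemma \ref{global}. Expanding the ordered product in the above differences, we get
\[
\Big\|D\Psi^{\pi'}(x)-\prod_iD\Psi_{t_i,t_{i+1}}(x_i)\Big\|\le K\big(\exp(K^2h^{\mu-1})-1\big).
\]
For fixed $\pi$, the product converges as $|\pi'|\to0$, uniformly for $x$ in compact sets. Since $h$ is arbitrary, $D\Psi^{\pi'}$ converges in operator norm, uniformly on compact sets. Hence $\Phi_{s,t}$ is $C^1$, with the stated bound.
\end{proof}

Uniqueness is now a short argument.

\begin{theorem}\label{unique}
Every pathwise mild solution of \eqref{see} satisfies $u(t)=\Phi_{0,t}(u_0)$.
\end{theorem}

\begin{proof}
The path $u$ is bounded. By \eqref{rate} with $\pi=\{s,t\}$, we have $|u(t)-\Phi_{s,t}(u(s))|=o(t-s)$ uniformly. For partitions of $[0,t]$ with mesh tending to zero,
\begin{align*}
|u(t)-\Phi_{0,t}(u_0)|&\le\sum_i\big|\Phi_{t_{i+1},t}(u(t_{i+1}))-\Phi_{t_{i+1},t}\big(\Phi_{t_i,t_{i+1}}(u(t_i))\big)\big|\\
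&\le K\sum_io(t_{i+1}-t_i)\to0 .\qedhere
\end{align*}
\end{proof}

We come to the main result.

\begin{theorem}\label{main}
Assume {\bf(H)}. There is a shift-invariant set $\Omega_1$ of full measure such that, for all $\omega\in\Omega_1$ and all $u_0\in V$, equation \eqref{see} has a unique pathwise mild solution $\varphi(\cdot,\omega,u_0)$ on $[0,\infty)$. Moreover:
\begin{enumerate}
\item[(i)] $\varphi$ is measurable, continuous in $(t,u_0)$ and continuously Fr\'echet differentiable in $u_0$. For all $s,t\ge0$ and $\omega\in\Omega_1$,
\[
\varphi(t+s,\omega,\cdot)=\varphi(t,\theta_s\omega,\cdot)\circ\varphi(s,\omega,\cdot).
\]
\item[(ii)] For all $R$ and $T$, the derivative $D\varphi(t,\omega,u_0)$ is bounded on $\{t\le T,|u_0|\le R\}$, and the supremum of $|\varphi|$ over this set has moments of all orders.
\item[(iii)] If $H=1/2$, then for each $u_0$ the process $\varphi(\cdot,\cdot,u_0)$ is adapted and solves \eqref{mild} in the It\^o sense.
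\end{enumerate}
\end{theorem}

\begin{proof}
Put $\varphi(t,\omega,\cdot)=\Phi_{0,t}$. This is a solution by \eqref{rate} and the flow property, and it is unique by Theorem \ref{unique}. By \eqref{shift}, $\Phi_{s,s+t}(\omega)=\Phi_{0,t}(\theta_s\omega)$. Thus (i) and (ii) follow from Lemmas \ref{field}, \ref{global} and \ref{flow}.

For (iii), the solution $u$ is a limit of adapted processes. By Lemma \ref{alg}(ii), the sum in \eqref{riemann} equals $\int_0^tS(t-r)(F^\pi(r)\,dr+G^\pi(r)\,d\omega(r))$, where
\[
G^\pi(r)=\sum_{k=0}^{N-1}\langle G(X_{t_i,r}(u(t_i),\lambda))\rangle_k,\qquad t_i\le r<t_{i+1},
\]
and $F^\pi$ is defined likewise, with $k\le N-2$. The terms with $k\ge1$ are at most $K|\pi|^\gamma$ by \eqref{X1}. Also $|u(r)-S(r-t_i)u(t_i)|\le K|\pi|^\gamma$. Hence $G^\pi\to G(u)$ and $F^\pi\to F(u)$ uniformly, almost surely. Since $(t-r)^{-\sigma}$ is square integrable, the integrals converge in probability to those in \eqref{mild}.
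\end{proof}

For $H<1/2$ the solution is characterised by approximation.

\begin{corollary}\label{approx}
Assume {\bf(H)} with $H<1/2$. The mild solutions $u_\eps$ of \eqref{wz} converge to $\varphi$ in probability, uniformly for $t$ and $u_0$ in bounded sets.

If in addition $G\in C_b^{N+1}(V;\ell_2(V_\kappa))$ with $\kappa>1-2H$, then $\tilde F_\eps$ converges in $C^N_b$ to some $\tilde F_0$. In this case the solutions of $u'=Au+F(u)+G(u)\dot\omega_\eps$ converge, in the same sense, to the pathwise solution with drift $F+\tilde F_0$.
\end{corollary}

\begin{proof}
Every sequence $\eps\to0$ has a subsequence along which $\|Z_\eps-Z\|_T\to0$ almost surely. Along it, Lemmas \ref{defect}--\ref{flow} apply to $X^{n,\eps}$ with uniform constants, and give flows $\Phi^\eps$. The proof of Theorem \ref{main}(iii), with Lemma \ref{alg}(i) and Bochner integrals, shows that $\Phi^\eps_{0,t}(u_0)=u_\eps(t)$. Compositions over a fixed number of equal steps converge uniformly on bounded sets, by Lemma \ref{Xest}. Then \eqref{rate} gives $\Phi^\eps\to\Phi$. The same argument allows $F$ to be replaced by a family converging in $C^N_b$.

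For the second part we may assume $\kappa<1$. By \eqref{sg} and \eqref{rho}, the integrand $P_\eps(a)S^\sharp(a)$ in \eqref{counter} is bounded in $L(V_\kappa,V)$ by the integrable function $ca^{2H+\kappa-2}$. So $\Gamma_\eps$ converges in $L(V_\kappa,V)$, and $\tilde F_\eps$ converges in $C_b^N$. Now apply the first part with the drifts $F+\tilde F_\eps$.
\end{proof}

\begin{corollary}\label{local}
Let $V$ be a Hilbert space. Assume {\bf(H)}, except that $F$, $G$ and their derivatives are only bounded on bounded sets. Outside one null set, every $u_0\in V$ has a unique maximal pathwise mild solution, defined on some $[0,T^*)$ with $T^*>0$. It is unbounded if $T^*<\infty$.
\end{corollary}

\begin{proof}
Multiply $F$ and $G$ by smooth cut-off functions of the Hilbert norm, equal to one on the ball of radius $R\in\NN$, and intersect the corresponding sets $\Omega_1$. The value $\Psi_{s,t}(x)$ involves the coefficients only near $\{S(r)x:r\le1\}$. Hence a path bounded by $R/c$ solves the original equation if and only if it solves the truncated one. Theorem \ref{main} now gives local existence, uniqueness, and the continuation of bounded solutions.
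\end{proof}

\begin{remark}
For $H\in(1/3,1/2]$ and $\sigma=0$ we have $N=2$. Corollary \ref{local} then applies to every $G\in C^3(V;L_2(V,V))$ with bounded derivatives. This is the class of \cite{GLS1} with $\hat V=V$, a choice that is excluded there when $V$ is infinite-dimensional.
\end{remark}

\section{Examples}\label{s5}

\subsection{Coefficients without spatial smoothness}
Let $V=C(\mathbb T^d)$, $A=\Delta$, $F=0$ and $G_i(u)(x)=g_i(x,u(x))$. Suppose that, for $k\le N+1$, the functions $\partial_u^kg_i$ are uniformly continuous and $\sum_i\sup|\partial_u^kg_i|^2<\infty$. Then {\bf(H)} holds with $\sigma=0$, for any $H\in(1/4,1/2]$. No regularity in $x$ beyond continuity is needed.

For $H=1/2$ we may also take $V=C^1(\mathbb T^d)$, $A=-\Delta^2$ and $G_i(u)=g_i(\cdot,u,\nabla u)$, under the analogous conditions. Indeed, $C(\mathbb T^d)\subset V_{-\sigma}$ for $\sigma>1/4$.

\subsection{The counterterm is needed for $\kappa<1-2H$}
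Let $1/4<H<1/2$ and $0<\kappa<1-2H$. Take $V=\ell_2$ and $Ae_j=-2^je_j$, so that the embedding $V_\kappa\subset V$ is Hilbert--Schmidt. By \eqref{counter},
\[
\lim_{\eps\to0}(\Gamma_\eps e_j,e_j)\ge H\int_0^12^je^{-2^ja}a^{2H-1}da\ge c\,2^{j(1-2H)}.
\]
Thus the norm of $\Gamma_\eps$ in $L(V_\kappa,V)$, restricted to $e_1^\perp$, tends to infinity. By the uniform boundedness principle there are $g\in V_\kappa$ and $g'\in V$, both orthogonal to $e_1$, such that $(\Gamma_\eps g,g')$ is unbounded as $\eps\to0$.

Take one scalar noise, $F=0$ and $G(u)=g+(u,g')e_1$. This coefficient satisfies the assumptions on $G$ in \cite{GLS1}, with $\hat V=V_\kappa$. Here $\tilde F_\eps=(\Gamma_\eps g,g')e_1$, and the expansion in $\lambda$ stops at order two. So for $t\le1$ we have $u_\eps(t)=\sum_{n\le2}X^{n,\eps}_{0,t}(u_0)$, which converges in probability by \eqref{Jbound}. The solution without the counterterm is
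\[
u_\eps(t)+(\Gamma_\eps g,g')\int_0^tS(r)e_1\,dr ,
\]
and this is unbounded in probability for every $t\in(0,1]$.

\subsection{There may be no flow for $H=\sigma=1/2$}
The following example is in the spirit of \cite[Section 9.1.2]{DZ}, but uses only one Brownian motion $\beta$. On $V=\ell_2\times\ell_2$ let $F=0$ and
\[
A(x,y)=\big(-x,(-2^jy_j)_j\big),\qquad G(x,y)=\big(0,\zeta(|x|^2)(2^{j/2}x_j)_j\big),
\]
where $\zeta\in C_c^\infty(\RR)$ equals one on $[0,1]$. Then $G\in C^k_b(V;V_{-1/2})$ for all $k$. Fix $t>0$. For $|\varrho|\le1$, the It\^o solution starting from $(\varrho e_j,0)$ has $y(t)=\varrho\,\eta_je_j$, where
\[
\eta_j=2^{j/2}\int_0^te^{-2^j(t-r)-r}d\beta(r).
\]
The integrands tend weakly to zero in $L^2(0,t)$, while their norms tend to $e^{-t}/\sqrt2$. So a subsequence of $(\eta_j)$ is uniformly separated in $L^2(\Omega)$. By Sudakov's inequality and the Gaussian zero-one law, $\sup_j|\eta_j|=\infty$ almost surely. Considering rational $\varrho$, we see that every version of $u_0\mapsto u(t)$ is almost surely unbounded on each neighbourhood of $0$. In particular, no version is continuous.

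\section{Appendix}

\begin{proof}[Proof of Lemma \ref{moments}]
Write $\bar a_v=a_v\wedge1$ and $d=|z-z'|$. In view of the first estimate, it suffices to prove the second for $d\le1$.

\smallskip
{\it The case $H=1/2$.} We have $Z^\tau_\eps(z)=\int Y(r)\otimes\xi_o(r)\,dr$, where
\[
Y(r)=\one_{\{0<r-s\le b_o,\ \eps<t-r\le a_o\}}\bigotimes_jZ^{\tau_j}_\eps(s,r,a,b).
\]
By induction, $Z_\eps^\tau(z)$ is $\fF_t$-measurable and $Y$ is adapted. If $o$ is a noise vertex, the stochastic Fubini theorem gives
\[
Z^\tau_\eps(z)=\int\Big(\frac1\eps\int_{r-\eps}^rY(r')\,dr'\Big)\otimes d\omega(r).
\]
The averaging operator is a contraction of $L^2(\RR;L^p(\Omega))$ and tends strongly to the identity. By the Burkholder--Davis--Gundy inequality, the linear map $Y\mapsto Z^\tau_\eps$ is thus bounded from the adapted part of this space to $L^p(\Omega)$, uniformly in $\eps$. For a drift vertex the same bound follows from the Cauchy--Schwarz inequality.

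The interval in the definition of $Y$ has length at most $\bar a_o$. Replacing $z$ by $z'$ changes it by a set of measure at most $cd$. All assertions now follow from H\"older's inequality, by induction on $\tau$ for all $p$ simultaneously. The limit satisfies
\begin{equation}\label{itoZ}
Z^\tau(z)=\int_s^t\one_{\{r-s\le b_o,\ t-r\le a_o\}}\bigotimes_jZ^{\tau_j}(s,r,a,b)\otimes d\omega(r),
\end{equation}
with $dr$ in place of $d\omega(r)$ if $o$ is a drift vertex.

\smallskip
{\it The case $H<1/2$.} Now $|\tau|\le3$, and by Gaussian hypercontractivity we may take $p=2$. Let $\hH$ be the space of deterministic integrands of $\beta_1$. For $g$ on $\RR^k$ let $\Delta_yg$ be the rectangular increment, obtained by taking the difference with step $y_i$ in each variable $r_i$. The standard formula for the norm of $\hH$ gives
\begin{equation}\label{Hnorm}
\|g\|^2_{\hH^{\otimes k}}=c\int_{\RR^k}\|\Delta_yg\|_{L^2}^2\prod_i|y_i|^{2H-2}dy .
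\end{equation}
In particular, for $k=1$,
\begin{equation}\label{interp}
\|\Delta_yg\|^2_{L^2}\le c|y|\ \text{ for all }y\quad\Longrightarrow\quad\|g\|_\hH\le c\|g\|_{L^2}^{2H}.
\end{equation}
The integral of $g$ against the Wick product of $k$ copies of $\dot\omega_\eps$ is the multiple Wiener integral of an average of translates of $g$. Its norm in $L^2(\Omega)$ is therefore at most $(k!(\sum_iq_i)^k)^{1/2}\|g\|_{\hH^{\otimes k}}$, and it converges as $\eps\to0$.

Suppose first that $\tau$ consists of $k\le3$ noise vertices. By Wick's formula, $Z^\tau_\eps$ is the sum of such an integral with kernel $\chi_z$ and of one contraction term for each pair of vertices. We include each subtracted term in the corresponding contraction.

{\it Step 1: the kernel $\chi_z$.} The function $\Delta_y\chi_z$ is bounded and is supported in $2^k$ unit cubes. Suppose $\Delta_y\chi_z(r)\ne0$. Then, for each $i$, the function $\chi_z$ jumps along some edge in direction $i$ of the box with corners $r$ and $r+y$. So there is a linear form $l_i$, of type $r_i$ or $r_i-r_j$, such that $l_i(r)$ is within $|y_i|$ of one of boundedly many values independent of $r$.

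Label the variables so that $|y_1|\le\dots\le|y_k|$. The constraint on $l_1$ bounds the measure of the support by $c(|y_1|\wedge1)$. If $k=3$, the form $l_1$ omits some variable $r_j$, and then $l_1,l_j$ are linearly independent. This improves the bound to $c(|y_1|\wedge1)(|y_3|\wedge1)$. In every case,
\[
\|\Delta_y\chi_z\|_{L^2}^2\le c\prod_i(|y_i|\wedge1)^{1/2}.
\]
For $g=\chi_z$ or $g=\chi_z-\chi_{z'}$ we also have $\|\Delta_yg\|^2_{L^2}\le c\|g\|_{L^1}$. A geometric mean gives
\[
\|\Delta_yg\|_{L^2}^2\le c\|g\|_{L^1}^{2\sigma_H}\prod_i(|y_i|\wedge1)^{3/4-H}.
\]
This is integrable in \eqref{Hnorm} because $H>1/4$. Thus $\|g\|_{\hH^{\otimes k}}\le c\|g\|_{L^1}^{\sigma_H}$. It remains to observe that $\|\chi_z\|_{L^1}\le\prod_v\bar a_v$ and $\|\chi_z-\chi_{z'}\|_{L^1}\le cd$.

{\it Step 2: contractions.} Let $\{v,w\}$ be the contracted pair, with $w=v^-$ if it is an edge, and substitute $r_w=r_v+y$. Put $\psi(y)=\one_{(0,a_v]}(y)$ for an edge and $\psi=1$ otherwise. If $k=3$, let $u$ be the remaining vertex and $r=r_u$. The factors of $\chi_z$ that involve only $r$ give the indicator of an interval $I$, of length at most one, whose endpoints are Lipschitz in $z$.

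Each further factor, apart from $\psi$, confines $r_v$ to an interval whose endpoints are affine in $(y,r,z)$. The length $L(y,r,z)$ of the intersection of these intervals is therefore Lipschitz in all variables, and it is at most one. The contraction term is $Q\Lambda_\eps$ if $k=2$. If $k=3$, it is $Q\otimes\int\one_I\Lambda_\eps\dot\omega_\eps\,dr$, up to the order of the factors. Here
\[
\Lambda_\eps(r,z)=\int\psi(y)\big(L(y,r,z)-L(0,r,z)\big)\rho_\eps(y)\,dy .
\]
Indeed, for an edge the part containing $L(0,r,z)$ is exactly the subtracted term. For other pairs it vanishes, because $\int\rho_\eps=0$.

We have $\int(|y|\wedge d)|y|^{2H-2}dy=cd^{2H}$ and $\int_a^{a+d}y^{2H-1}dy\le cd^{2H}$. So by \eqref{rho}, $\Lambda_\eps$ is bounded and $2H$-H\"older continuous in $(r,z)$, uniformly in $\eps$. It converges pointwise by dominated convergence. For every vertex $e$, except $e=u$ when $u$ is the root, $\Lambda_\eps$ vanishes at $a_e=0$. Hence $|\Lambda_\eps|\le c\bar a_e^{2H}$ for these $e$. This settles $k=2$, since $H\ge\sigma_H$.

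Let $k=3$ and $\phi_z=\one_I\Lambda_\eps(\cdot,z)$. Since $4H>1$,
\begin{equation}\label{phi}
\|\Delta_y\phi_z\|_{L^2}^2\le c|y|,\qquad \|\phi_z-\phi_{z'}\|_{L^2}^2\le cd .
\end{equation}
If $u$ is the root, then $\|\phi_z\|^2_{L^2}\le c\,\bar a_u(\bar a_v\wedge\bar a_w)$. Otherwise we use that $\phi_z$ is supported in $I\cap[t-\sum_ea_e,t]$, which gives $\|\phi_z\|^2_{L^2}\le c\max_e\bar a_e\cdot\min_e\bar a_e$. Both bounds are at most $c\prod_e\bar a_e^{1/2}$. Now \eqref{interp} yields
\[
\|\phi_z\|_\hH\le c\prod_e\bar a_e^{H/2},\qquad\|\phi_z-\phi_{z'}\|_\hH\le cd^H,
\]
and the convergence of $\phi_z$ in $\hH$ as $\eps\to0$. This suffices, because $H/2\ge\sigma_H$.

{\it Step 3: drift vertices.} For a single drift vertex, $Z^\tau_\eps$ is the length of an interval. It is Lipschitz in $z$ and at most $\bar a_o$. Otherwise $\tau$ has one vertex of each kind. Integrating out the drift variable gives $\int\phi_z\dot\omega_\eps\,dr$ with $\phi_z=\one_IL$, where $L\le1$ is again a Lipschitz length. Then \eqref{phi} holds, and $\|\phi_z\|^2_{L^2}\le\|\chi_z\|_{L^1}\le\prod_v\bar a_v$. We conclude by \eqref{interp}.
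\end{proof}

\begin{proof}[Proof of Lemma \ref{alg}]
(i) Insert \eqref{raw} into \eqref{J}. By Fubini's theorem and \eqref{super}, we obtain the integrals defined recursively by
\begin{equation}\label{Jrec}
J^\tau_{s,t}(f)=\int_s^tS(t-r)f_o(r-s)\big(J^{\tau_1}_{s,r}(f),\dots,J^{\tau_d}_{s,r}(f)\big)\xi_o(r)\,dr .
\end{equation}
By Taylor's formula, their sums over $|\tau|=n$ with $f=f^x$ solve \eqref{rec} with drift $F$.

It remains to account for the subtracted terms. By \eqref{counter}, integration in $a_v$ puts the operator $\Gamma_\eps$ on the contracted edge. Let $x_r=S(r-s)x$. For $n=2$ we subtract $W_t=\int_s^tS(t-r)\tilde F_\eps(x_r)\,dr$. For $n=3$, the edge at the leaf of the three-vertex chain gives
\[
\int_s^tS(t-r)\big(DG(x_r)W_r\big)\dot\omega_\eps(r)\,dr .
\]
The other edge of the chain, together with the two edges of the tree with two leaves, gives $\int_s^tS(t-r)D\tilde F_\eps(x_r)X^{1,\eps}_{s,r}(x)\,dr$. This is because
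\[
D\tilde F_\eps\,w=\sum_iq_i\big(DG_i\,\Gamma_\eps DG_iw+D^2G_i(\Gamma_\eps G_i,w)\big).
\]
These are exactly the changes in \eqref{rec}, for $n\le3$, when $F$ is replaced by $F-\tilde F_\eps$.

(ii) Insert \eqref{itoZ} into \eqref{J}. The integrand of \eqref{itoZ} has norm in $L^2(\Omega\times[s,t])$ at most $c(a_o\wedge b_o)^{1/2}\prod_{v\ne o}a_v^{\sigma+\delta}b_v^\delta$. Since $\sigma<1/2$, the stochastic Fubini theorem applies to all deterministic $f$ with $|f_v^\sharp(b)|\le c/b$. It gives \eqref{Jrec}, with $d\omega(r)$ in place of $\dot\omega_\eps(r)\,dr$. Taking $f=f^x$ proves \eqref{rec} for deterministic $x$. For $\fF_s$-measurable $x$, approximate by simple random variables. By Lemma \ref{Xest} the coefficients in \eqref{rec} converge uniformly in $r$, so the integrals converge in probability.

(iii) Both sides of \eqref{chen} are continuous in $(s,r,t,x)$, and $V$ is separable. So the set $\Omega_1\subset\Omega_0$ on which \eqref{chen} holds identically is defined by countably many conditions. It is invariant by \eqref{shift}. It therefore suffices to prove \eqref{chen} almost surely for fixed arguments. For $H<1/2$ this follows from (i) and Lemmas \ref{field} and \ref{Xest}.

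Let $H=1/2$. Formula \eqref{Jrec} also holds when the $f_v^x$ are replaced by their derivatives in $x$. By Leibniz' rule, \eqref{rec} may thus be differentiated in $x$ under the integral, up to $N-n$ times. For deterministic $y_0,\dots,y_N\in V$ put
\[
y(\lambda)=\sum_k\lambda^ky_k,\qquad Y^n_t=\sum_{m\le n}\langle X^m_{r,t}(y(\lambda))\rangle_{n-m},\qquad Y_t(\lambda)=\sum_{n\le N}\lambda^nY^n_t .
\]
Then $X_{r,t}(y(\lambda),\lambda)=Y_t(\lambda)+o(\lambda^N)$, and the differentiated recursions add up to
\[
Y^n_t=S(t-r)y_n+\int_r^tS(t-r')\Big(\langle G(Y_{r'}(\lambda))\rangle_{n-1}d\omega(r')+\langle F(Y_{r'}(\lambda))\rangle_{n-2}\,dr'\Big).
\]
As in (ii), this extends to the $\fF_r$-measurable values $y_k=X^k_{s,r}(x)$. Splitting the integral in \eqref{rec} at $r$ shows that the $X^n_{s,t}(x)$ solve the same system. The integral in its $n$-th equation involves only components of index less than $n$. Induction on $n$ gives $Y^n_t=X^n_{s,t}(x)$, which is \eqref{chen}.
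\end{proof}

\end{document}
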